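\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\UI}{\mathrm{I}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\fvec}{\mathbf{f}}
\newcommand{\Qsl}{Q^{s\lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\LARGE\bf Spin-statistics multiplicities for $SU(2n)$\\[2mm]
from a single trace}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Harrison and Robbins [{\it J. Math. Phys.} (2004) {\bf 45}, 1332--1358]
associated to each irreducible representation of $SU(2n)$ a
representation of the group of rotations and permutations of $n$
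spinors. They expressed the multiplicity of each spin and statistics in
terms of Littlewood-Richardson and Clebsch-Gordan coefficients. A short
proof of their formula is given. The statistics for a given spin are
shown to be carried by a multiplicity space for the subgroup $U(2)^n$.
The character of this space is found by computing one trace in two ways
and comparing the coefficients of one monomial. The argument involves no
integration and no duality theorem, and the only explicit character
formula it uses is that for $SU(2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Berry and Robbins \cite{BR} proposed a description of $n$ identical
particles in which the spin basis depends on the positions of the
particles, and the exchange sign is acquired by parallel transport.
Their construction gives the observed sign, $(-1)^{2s}$ for spin $s$.
Harrison and Robbins, first for two particles \cite{HR0} and then in
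general \cite{HR} (called HR below), showed that a construction of this
kind can be based on irreducible representations $\Gamma^\fvec$ of
$SU(2n)$. The spins $s$ and statistics $\lambda$ which are available are
governed by certain multiplicities $\nu(\fvec,s\lambda)$, and the main
result of HR is a formula for these. They derive it from an integral
over the spin-statistics group of a product of two characters, one of
which is itself an integral over a torus.

The problem extends that of finding the action of the Weyl group on a
zero-weight space, studied by Gay \cite{Gay} and Kostant \cite{Kostant}
and more recently by Reeder \cite{Reeder}. For $SU(n)$, Gay's theorem
gives the answer as a plethysm coefficient (see also Thibon
\cite{Thibon}), and Bechtloff Weising \cite{BW} has obtained plethysm
formulas for restrictions to finite wreath products. Such results have a
different form from that of HR, and further work is needed to pass from
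one to the other.

The aim of this paper is to prove the formula of HR, for all $n$,
$\fvec$, $s$ and $\lambda$, by a direct argument. We multiply a
permutation of the particles by a diagonal matrix which commutes with
it, and compute the trace of the product in $\Gamma^\fvec$ twice. One
computation displays the unknown statistics, and the other displays the
Littlewood-Richardson coefficients. The second computation is taken from
HR, in a special case where the eigenvalues are evident. The same
special matrices occur in the work of Littlewood
\cite[\S7.3]{Littlewood} and Prasad \cite{Prasad}. The first computation
combines two classical facts, the isotypic decomposition and the trace
of a permutation of tensor factors. What we add is the observation that
a comparison of the two replaces all the integrals.

Section~\ref{sec:setting} defines the multiplicities and recalls their
meaning. The proof occupies Sections~\ref{sec:reduction}
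and~\ref{sec:trace}, and ends with the formula,
Eqs.~\eqref{eq:main1}--\eqref{eq:main2}. No result of HR is assumed.
Examples follow in Section~\ref{sec:examples}, and the argument is
compared with other methods in Section~\ref{sec:discussion}. The
Appendix extends it to $U(kn)$.

As in HR, permutations act on $n$-tuples by
$\sigma\cdot(a_1,\ldots,a_n)=(a_{\sigma^{-1}(1)},\ldots,
a_{\sigma^{-1}(n)})$, and a tableau means a partition $\gamma$, with
$|\gamma|$ boxes. We write $\pi_\sigma$ for the corresponding
permutation of tensor factors,
\begin{equation}
\pi_\sigma(v_1\otimes\cdots\otimes v_n)
=v_{\sigma^{-1}(1)}\otimes\cdots\otimes v_{\sigma^{-1}(n)},
\end{equation}
and $[m]\,F$ for the coefficient of a monomial $m$ in a Laurent
polynomial $F$.

\section{Spin and statistics in $SU(2n)$ representations}
\label{sec:setting}

\subsection{Representations for identical spinors}

Let $D^s$ be the spin-$s$ representation of $SU(2)$, and for
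$U=(u_1,\ldots,u_n)\in SU(2)^n$ put
$D^s(U)=D^s(u_1)\otimes\cdots\otimes D^s(u_n)$. Let $\Lambda^\lambda$ be
the irreducible representation of $S_n$ with tableau $\lambda$,
character $\chi^\lambda$ and dimension $d_\lambda$. Particles of spin
$s$ and statistics $\lambda$ are described by the representation
\begin{equation}\label{eq:Q}
\Qsl(U,\sigma)=\Lambda^\lambda(\sigma)\otimes D^s(U)\pi_\sigma
\end{equation}
of $SU(2)^n\rtimes S_n$. By Schur's lemma for $SU(2)^n$, an intertwiner
from $\Qsl$ to $Q^{s\lambda'}$ has the form $B\otimes\UI$, and $B$ must
then intertwine $\Lambda^\lambda$ and $\Lambda^{\lambda'}$. The $\Qsl$
are therefore irreducible and pairwise inequivalent.

The spin-statistics group of HR is the quotient of
$SU(2)^n\rtimes S_n$ by the elements $(\pm\UI_2,\ldots,\pm\UI_2)$ with
an even number of minus signs. These act trivially in \eqref{eq:Q} and
in \eqref{eq:Delta} below, so passing to the quotient does not affect
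the multiplicities.

\subsection{The zero-weight representation}

Divide $\Cc^{2n}$ into $n$ blocks $\Cc^2$, one for each particle, and
regard $U(2)^n$ as the group of block-diagonal matrices. Let $P_\sigma$
be the matrix which carries block $j$ identically onto block
$\sigma(j)$, so that
\begin{equation}\label{eq:conj}
P_\sigma UP_\sigma^{-1}=\sigma\cdot U,\qquad U\in U(2)^n.
\end{equation}
Let $t(\Theta)=(\ue^{\ui\theta_1}\UI_2,\ldots,\ue^{\ui\theta_n}\UI_2)$,
and let $T(n)$ be the group of those $t(\Theta)$ for which
$\ue^{\ui(\theta_1+\cdots+\theta_n)}=1$.

Given a tableau $\fvec$ of at most $2n$ rows, let $\Gamma^\fvec$ be the
corresponding irreducible polynomial representation of $U(2n)$, acting
on $\Vcal$. Every irreducible representation of $SU(2n)$ is the
restriction of one of these. Let $\Vcal^0\subset\Vcal$ be the subspace
fixed by $T(n)$, and define a representation of $SU(2)^n\rtimes S_n$ by
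\begin{equation}\label{eq:Delta}
\Delta^\fvec(U,\sigma)
=\Gamma^\fvec\big(UP_\sigma t(\Phi)\big)\big|_{\Vcal^0},
\qquad \ue^{\ui(\phi_1+\cdots+\phi_n)}=\sgn\sigma .
\end{equation}
The matrix $UP_\sigma t(\Phi)$ lies in $SU(2n)$ and normalises $T(n)$,
and the choice of $\Phi$ is immaterial on $\Vcal^0$. The number to be
calculated, $\nu(\fvec,s\lambda)$, is the multiplicity of $\Qsl$ in
$\Delta^\fvec$.

\subsection{Spin bundles}

To explain the interest of this number we recall how, in HR, each
subspace $\Fcal\subset\Vcal^0$ carrying $\Qsl$ gives a bundle over the
space of $n$-tuples $R$ of distinct points in $\mathbb{R}^3$. This is
not used later. Let $SU(n)$ act on $\Cc^{2n}=\Cc^n\otimes\Cc^2$ through
the first factor. Atiyah \cite{Atiyah} proved that there is a continuous
map $R\mapsto g(R)T(n)\in SU(n)/T(n)$ with
$g(\sigma\cdot R)\in g(R)(P_\sigma t(\Phi))^{-1}T(n)$, and it may be
taken to be smooth. The isometries
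$E_R=\Gamma^\fvec(g(R))|_\Fcal$ then depend smoothly on $R$, and
$E_{\sigma\cdot R}=E_R\Delta^\fvec(\UI,\sigma)^{-1}$. So the fibres
$E_R\Fcal$ agree at permuted configurations, and they carry the
representations $L_R=E_R\Delta^\fvec E_R^{-1}\cong\Qsl$. Parallel
transport, defined by $E_{R'}E_R^{-1}$, is path-independent, intertwines
$L_R$ with $L_{R'}$, and equals $L_{\sigma\cdot R}(\UI,\sigma^{-1})$
when $R'=\sigma\cdot R$. These are the properties required in HR of a
bundle with spin $s$ and statistics $\lambda$.

\section{Calculation of the multiplicities}\label{sec:calc}

\subsection{Preliminaries}

Write $K^\gamma$ for the character of the unitary-group representation
with tableau $\gamma$. The Littlewood-Richardson coefficients $Y$ are
the multiplicities for restriction from $U(k_1+\cdots+k_c)$ to
$U(k_1)\times\cdots\times U(k_c)$,
\begin{equation}\label{eq:LR}
K^\gamma(g_1\oplus\cdots\oplus g_c)
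=\sum_{\alpha_1,\ldots,\alpha_c}Y^\gamma_{\alpha_1,\ldots,\alpha_c}
K^{\alpha_1}(g_1)\cdots K^{\alpha_c}(g_c),
\end{equation}
where $\alpha_b$ has at most $k_b$ rows. A scalar matrix $w\UI$ acts in
the representation $\gamma$ as $w^{|\gamma|}$, so only terms with
$\sum_b|\alpha_b|=|\gamma|$ occur. We need nothing about the $Y$'s
beyond this definition.

The representation $W_\gamma$ of $U(2)$ with tableau
$\gamma=(\gamma^1,\gamma^2)$ restricts to $SU(2)$ with spin
$S(\gamma)=(\gamma^1-\gamma^2)/2$. Its character at $d=\diag(wz,w/z)$ is
\begin{equation}\label{eq:char}
K^\gamma(d)=w^{|\gamma|}\chi_{S(\gamma)}(z),\qquad
\chi_j(z)=\frac{z^{2j+1}-z^{-2j-1}}{z-z^{-1}} .
\end{equation}
The Clebsch-Gordan coefficient $C(j,j_1,\ldots,j_m)$ is the dimension of
the space of invariants in
$D^j\otimes D^{j_1}\otimes\cdots\otimes D^{j_m}$. As $D^j$ is self-dual,
this is the multiplicity of $D^j$ in the product of the other factors.
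By \eqref{eq:char},
\begin{equation}\label{eq:CG}
C(j,j_1,\ldots,j_m)
=[z^{2j+1}]\,(z-z^{-1})\,\chi_{j_1}(z)\cdots\chi_{j_m}(z).
\end{equation}

\subsection{Reduction to the symmetric group}\label{sec:reduction}

For an $n$-tuple $G=(\gamma_1,\ldots,\gamma_n)$ of $U(2)$-tableaux, let
$W_G=W_{\gamma_1}\otimes\cdots\otimes W_{\gamma_n}$ and
$H_G=\Hom_{U(2)^n}(W_G,\Vcal)$. Identifying $h\otimes v$ with $h(v)$, we
have the isotypic decomposition
\begin{equation}\label{eq:iso}
\Vcal=\bigoplus_G H_G\otimes W_G .
\end{equation}
For $h\in H_G$ put
$\rho(\sigma)h=\Gamma^\fvec(P_\sigma)\,h\,\pi_\sigma^{-1}$. By
\eqref{eq:conj} this belongs to $H_{\sigma\cdot G}$. Thus $\rho$ is a
representation of $S_n$ on $\bigoplus_GH_G$, and
\begin{equation}\label{eq:action}
\Gamma^\fvec(UP_\sigma)(h\otimes v)
=\rho(\sigma)h\otimes U\pi_\sigma v,\qquad U\in U(2)^n .
\end{equation}

The matrix $t(\Theta)$ multiplies the summand $G$ by
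$\exp(\ui\sum_j|\gamma_j|\theta_j)$. This is trivial on $T(n)$ exactly
when the $|\gamma_j|$ are all equal, and their common value is then
\begin{equation}
q=|\fvec|/n .
\end{equation}
If $q$ is not an integer, $\Vcal^0=0$ and all the multiplicities vanish.
Suppose then that $q$ is an integer. The matrix $t(\Phi)$ in
\eqref{eq:Delta} acts on $\Vcal^0$ as $(\sgn\sigma)^q$.

Fix $s$. The only possible $U(2)$-tableau with $q$ boxes and spin $s$ is
$\mu=(q/2+s,\,q/2-s)$. Let $H=H_{(\mu,\ldots,\mu)}$, with $H=0$ if $\mu$
is not a tableau. The part of $\Vcal^0$ in which every particle has spin
$s$ is $H\otimes(\Cc^{2s+1})^{\otimes n}$, and on it \eqref{eq:action}
gives
\begin{equation}
\Delta^\fvec(U,\sigma)
=(\sgn\sigma)^q\rho(\sigma)\otimes D^s(U)\pi_\sigma .
\end{equation}
Comparing with \eqref{eq:Q}, we see that $\nu(\fvec,s\lambda)$ is the
multiplicity of $\Lambda^\lambda$ in the representation
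$\sgn^q\otimes\rho$ of $S_n$ on $H$. It remains to find the character
\begin{equation}
A_\sigma=\Tr_H\rho(\sigma).
\end{equation}

\subsection{Evaluation of the trace}\label{sec:trace}

Let $\sigma$ have cycles of lengths $r_1,\ldots,r_c$. For each cycle
take a matrix $d_b=\diag(w_bz_b,\,w_b/z_b)$ with $|w_b|=|z_b|=1$, and
let $U\in U(2)^n$ have $d_b$ in every block belonging to that cycle. We
compute
\begin{equation}
X=\Tr\Gamma^\fvec(UP_\sigma),
\end{equation}
a Laurent polynomial in the $w_b$ and $z_b$, in two ways.

First we use \eqref{eq:action}. The summand $G$ contributes only if
$\sigma\cdot G=G$, ie if $G$ has a constant value $\hat\gamma_b$ on each
cycle. Choose in each $W_\gamma$ a basis of eigenvectors for the
diagonal matrices. In the product basis of $W_G$, the operator $U$ is
diagonal and $\pi_\sigma$ is a permutation. The basis vectors fixed by
$\pi_\sigma$ are those with the same factor all along each cycle, and
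$U$ multiplies such a vector, for each $b$, by the $r_b$th power of the
eigenvalue of $d_b$ on that factor. Summing over these vectors,
\begin{equation}\label{eq:first}
X=\sum_{G:\ \sigma\cdot G=G}\big(\Tr_{H_G}\rho(\sigma)\big)
\prod_{b=1}^cK^{\hat\gamma_b}(d_b^{\,r_b}).
\end{equation}

Next we diagonalise. On the subspace $\Cc^{r_b}\otimes\Cc^2$ belonging
to the $b$th cycle, $UP_\sigma$ is the tensor product of a cyclic shift
with $d_b$. The shift has eigenvalues $\omega_b^{\,p}$, where
$\omega_b=\ue^{2\pi\ui/r_b}$ and $1\le p\le r_b$, so this product is
conjugate to $\bigoplus_p\omega_b^{\,p}d_b$. Applying \eqref{eq:LR} to
separate the cycles, and again within each cycle,
\begin{equation}\label{eq:second}
X=\sum_{\beta_1,\ldots,\beta_c}Y^\fvec_{\beta_1,\ldots,\beta_c}
\prod_{b=1}^c\Bigg[\sum_{\alpha_1,\ldots,\alpha_{r_b}}
Y^{\beta_b}_{\alpha_1,\ldots,\alpha_{r_b}}\,
\omega_b^{\sum_pp|\alpha_p|}\prod_{p=1}^{r_b}K^{\alpha_p}(d_b)\Bigg].
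\end{equation}

To compare the two expressions, define for Laurent polynomials $F(w,z)$
\begin{equation}\label{eq:ell}
\ell_r(F)=[w^{rq}z^{r(2s+1)}]\,(z^r-z^{-r})F .
\end{equation}
From \eqref{eq:char}, with $w$ and $z$ replaced by $w^r$ and $z^r$,
\begin{equation}\label{eq:ell1}
\ell_r\big(K^\gamma(d^r)\big)=
\begin{cases}
1,&|\gamma|=q\ \text{and}\ S(\gamma)=s,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
On the other hand, $z^r-z^{-r}=(z-z^{-1})\chi_{(r-1)/2}(z)$, and
$r(2s+1)=2j+1$ for $j=rs+(r-1)/2$. So \eqref{eq:CG} gives
\begin{equation}\label{eq:ell2}
\ell_r\Big(\prod_{p=1}^rK^{\alpha_p}(d)\Big)
=C\big(rs+\half(r-1),\,\half(r-1),\,S(\alpha_1),\ldots,S(\alpha_r)\big)
\end{equation}
when $\sum_p|\alpha_p|=rq$; otherwise the left-hand side is zero.

Now apply $\ell_{r_b}$ to $X$ in the variables $(w_b,z_b)$, for every
$b$. By \eqref{eq:ell1}, the sum \eqref{eq:first} reduces to $A_\sigma$
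(this includes the case $H=0$, when no term survives). By
\eqref{eq:ell2}, the sum \eqref{eq:second} is restricted to
$|\beta_b|=r_bq$, and each product of $U(2)$-characters becomes a
Clebsch-Gordan coefficient.

Together with Section~\ref{sec:reduction} and the orthogonality of the
real characters $\chi^\lambda$, this proves the result. For all $n$,
$\fvec$, $s$ and $\lambda$, the multiplicity $\nu(\fvec,s\lambda)$ is
zero unless $n$ divides $|\fvec|$, in which case
\begin{equation}\label{eq:main1}
\nu(\fvec,s\lambda)=\frac1{n!}\sum_{\sigma\in S_n}
\chi^\lambda(\sigma)\,(\sgn\sigma)^{|\fvec|/n}A_\sigma ,
\end{equation}
where, for $\sigma$ with cycle lengths $r_1,\ldots,r_c$,
\begin{equation}\label{eq:main2}
\begin{split}
A_\sigma={}&
\sum_{\substack{\beta_1,\ldots,\beta_c\\|\beta_b|=r_b|\fvec|/n}}
Y^\fvec_{\beta_1,\ldots,\beta_c}
\prod_{b=1}^c\Bigg[\sum_{\alpha_1,\ldots,\alpha_{r_b}}
Y^{\beta_b}_{\alpha_1,\ldots,\alpha_{r_b}}\,
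\ue^{2\pi\ui\left(\sum_{p=1}^{r_b}p|\alpha_p|\right)/r_b}\\
&\qquad\times
C\big(r_bs+\half(r_b-1),\,\half(r_b-1),\,
S(\alpha_1),\ldots,S(\alpha_{r_b})\big)\Bigg].
\end{split}
\end{equation}
Here $\beta_b$ runs over tableaux of at most $2r_b$ rows, and $\alpha_p$
over tableaux of at most two rows. When the terms of \eqref{eq:main1}
are collected into conjugacy classes, this is the main result of HR,
Section~4.2. (In the arXiv version the division by $r_b$ in the exponent
is lost from the final display, though it is present in the preceding
expression for $J_b$.)

\subsection{Examples}\label{sec:examples}

For the identity permutation, $A_\UI=\dim H=Y^\fvec_{\mu,\ldots,\mu}$.
Hence
\begin{equation}
\sum_\lambda d_\lambda\,\nu(\fvec,s\lambda)=Y^\fvec_{\mu,\ldots,\mu}.
\end{equation}
The weights $d_\lambda$ should be supplied in the corresponding sum rule
in the arXiv version of HR.

For a single row of $nq$ boxes,
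$\Vcal^0=(\mathrm{Sym}^q\Cc^2)^{\otimes n}$ and $P_\sigma$ permutes the
factors. Thus $s=q/2$, $\rho$ is trivial, and the statistics are
$\sgn^{2s}$, as found by Berry and Robbins. For a single column of $n$
boxes, $\Vcal^0=(\Cc^2)^{\otimes n}$ and $P_\sigma$ acts as
$(\sgn\sigma)\pi_\sigma$. Now $q=1$ and $\rho=\sgn$, and we obtain
bosons of spin $\half$.

For $n=3$ and $\fvec=(2,1)$ we have $q=1$, $s=\half$ and $A_\UI=2$. The
character is $K^\fvec(g)=\frac13((\Tr g)^3-\Tr g^3)$. For a $3$-cycle
this gives $X=-\Tr d_1^3$, so $A_\sigma=-1$. For a transposition, $X$
does not depend on the matrix attached to the $2$-cycle, so
$A_\sigma=0$. The statistics are those of the two-dimensional
representation of $S_3$, in agreement with HR.

For $n=2$, the bose and fermi multiplicities are
$\half(A_\UI\pm(-1)^qA_{(12)})$, where
$A_{(12)}=\ell_2(K^\fvec(d\oplus-d))$. By Littlewood's factorisation
(\cite[\S7.3]{Littlewood}; see also \cite[Theorem~2]{Prasad}),
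$K^\fvec(d\oplus-d)$ either vanishes identically or equals
$\pm K^\alpha(d^2)K^{\alpha'}(d^2)$ for two $U(2)$-tableaux $\alpha$ and
$\alpha'$. The product of two irreducible $U(2)$-representations is
multiplicity-free, so \eqref{eq:ell1} shows that $A_{(12)}$ is $0$ or
$\pm1$. The two multiplicities therefore differ by at most one, as was
suggested in HR.

\section{Discussion}\label{sec:discussion}

We have obtained the formula of HR as the equality of one coefficient in
two expressions for the same trace. Each of its ingredients has a plain
origin. The sign is the action of $t(\Phi)$ on $\Vcal^0$, the roots of
unity are the eigenvalues of a cyclic shift, and the extra spin
$\half(r-1)$ is the quotient $(z^r-z^{-r})/(z-z^{-1})$.

The original derivation requires the characters of both $\Qsl$ and
$\Delta^\fvec$ at every element of the spin-statistics group. This leads
to a projection integral over $T(n)$, a Poisson sum for the constraint
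on the phases, the eigenvalues of a general block-monomial matrix, and
an integration over $SU(2)^n$ involving fractional multiples of the
eigenphases. These steps are absent here because \eqref{eq:action}
separates spin from statistics before any character is computed. One is
then free to choose $U$, and with $U$ constant along the cycles
everything is a Laurent polynomial.

The method of \cite{Gay,Thibon,BW} would instead use a duality theorem
or the Cauchy identity to express $\nu(\fvec,s\lambda)$ as a plethysm
coefficient. That is a more compact expression, but to reach
\eqref{eq:main2} from it one must expand the plethysm in power sums and
convert plethysm by a power sum into evaluation at roots of unity.
Steps \eqref{eq:second} and \eqref{eq:ell2} are then still to be carried
out. Equation~\eqref{eq:first} leads to those steps directly.

\appendix
\section{Blocks of arbitrary size}

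The calculation of $\Tr_H\rho(\sigma)$ applies equally to
$U(k)^n\subset U(kn)$. Let $\mu$ be a $U(k)$-tableau, let
$|\fvec|=n|\mu|$, and let $H=H_{(\mu,\ldots,\mu)}$.
Equations~\eqref{eq:first} and~\eqref{eq:second} hold as before, with
the $d_b$ diagonal in $U(k)$. For $d=\diag(x_1,\ldots,x_k)$, Weyl's
formula reads $K^\gamma(d)=a_{\gamma+\delta}/a_\delta$, where
$a_\kappa=\det(x_i^{\kappa_j})$ and $\delta=(k-1,\ldots,1,0)$. In place
of \eqref{eq:ell} take
\begin{equation}
\ell_r(F)=[x^{r(\mu+\delta)}]\,a_{r\delta}F .
\end{equation}
Since $a_{r\delta}K^\gamma(d^r)=a_{r(\gamma+\delta)}$, the value of
$\ell_r$ on $K^\gamma(d^r)$ is $1$ for $\gamma=\mu$ and $0$ otherwise.
Since $a_{r\delta}=a_\delta K^{(r-1)\delta}(d)$, its value on
$\prod_pK^{\alpha_p}(d)$ is the multiplicity of $W_{r\mu+(r-1)\delta}$
in
\begin{equation}
W_{(r-1)\delta}\otimes W_{\alpha_1}\otimes\cdots\otimes W_{\alpha_r}.
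\end{equation}
Therefore $\Tr_H\rho(\sigma)$ is given by \eqref{eq:main2} with this
multiplicity in place of $C$, the $\beta_b$ and $\alpha_p$ now having at
most $kr_b$ and $k$ rows respectively.

\end{document}
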